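\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\ger}[1]{\ensuremath{\mathfrak{#1}}}
\newcommand{\sz}{\ensuremath{\textup{\ss}}}
\newcommand{\szi}{\ensuremath{\sz_i}}
\newcommand{\szo}{\ensuremath{\sz_o}}
\newcommand{\rr}{\ger{rr}}
\newcommand{\rri}{\ensuremath{\ger{rr}_i}}
\newcommand{\sch}{\ger{sch}}
\newcommand{\nonM}{\ensuremath{\mathbf{non}(\mathcal M)}}
\newcommand{\covM}{\ensuremath{\mathbf{cov}(\mathcal M)}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Q_Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
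\newcommand{\re}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Comparing the Subseries Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subseries number $\sz$ is the least number of sets of integers needed to extract a divergent subseries from every conditionally convergent series. Its variants $\szo$ and $\szi$ ask for divergence by oscillation and for divergence to $\pm\infty$. We prove in ZFC that $\sz=\szo$, and that this cardinal is the least size of a family of sets for which Schur's theorem on convergence in $\ell_1$ holds. We prove that $\szi\geq\min\{\ger r,\ger d\}$, that $\szi=\aleph_1<\ger c$ in the Sacks model, and that $\szi$ is consistently larger than the corresponding rearrangement number. Together with a recent theorem of Rodrigues, this decides, for each inequality that Brendle, Brian and Hamkins listed as not known to be consistently strict, whether it can be strict.
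\end{abstract}

\maketitle

\section{Introduction}

A conditionally convergent series has subseries that oscillate, and it has subseries that tend to infinity. Suppose that we must choose a stock of index sets before seeing the series. Does it take more sets to guarantee oscillation than to guarantee divergence of any kind? To guarantee divergence to infinity, do we need as many sets as there are real numbers?

These questions come from the paper \cite{BBH} of Brendle, Brian and Hamkins, which introduced the subseries numbers as companions to the rearrangement numbers of \cite{rearr}. We show that the answer to the first question is no, and that the answer to the second is consistently no. We also show that sending series to infinity can require more subseries than rearrangements.

Two lines of later work are close to ours. Rodrigues \cite{Rod} proved that the rearrangement number equals $\nonM$. He deduced that $\sz=\szo$ when $\ger b<\nonM$, which leaves the case $\ger b=\nonM$ that occurs, for example, in the Laver model. Divergence to infinity has been studied through the problem of handling several series with one index set. Brian \cite{Brian} showed that this is always possible for three series, Nazarov showed that it can fail for four (see \cite[Section 3]{Brian}), and Brian and Larson \cite{BrianLarson} showed that one set can handle infinitely many members of any infinite collection.

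The next section gives the definitions, records the earlier results that we use, and summarizes what is new.

\section{Definitions, earlier results, and a summary}\label{sec:defs}

Let $\N=\{1,2,\dots\}$. For a real sequence $a$, we write $a(A)=\sum_{n\in A}a_n$ when $A$ is finite or $a\in\ell_1$. The positive and negative parts $a^+,a^-$ are both nonnegative, so $a^+(A)$, $a^-(A)$ and $|a|(A)$ are defined in $[0,\infty]$ for every $A$.

\begin{df}
$\sz$ is the least size of a family $\A\subseteq\mathcal P(\N)$ such that each conditionally convergent series $\sum a_n$ has a divergent subseries $\sum_{n\in A}a_n$ with $A\in\A$. We obtain $\szi$ by demanding divergence to $\infty$ or to $-\infty$, and $\szo$ by demanding that the partial sums have no limit in $[-\infty,\infty]$.
\end{df}

\begin{df}
$\rr$ is the least size of a family of permutations of $\N$ such that each conditionally convergent series is rearranged by one of them so as to diverge or to change its sum. We obtain $\rri$ by demanding divergence to $\infty$ or to $-\infty$.
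\end{df}

Our notation for the classical cardinal characteristics follows \cite{hdbk}. We use these known results:
\begin{itemize}
\item $\aleph_1\leq\sz\leq\szo\leq\max\{\sz,\ger b\}$ and $\sz\leq\szi\leq\ger c$ \cite{BBH};
\item $\rr\leq\max\{\sz,\ger b\}$ and $\rri\leq\max\{\szi,\ger d\}$ \cite{BBH};
\item $\ger b\leq\rr\leq\rri$ and $\ger d\leq\rri$ \cite{rearr};
\item $\rr=\nonM=\max\{\sz,\ger b\}$ \cite{Rod}.
\end{itemize}

The summary in \cite[Section 2]{BBH} marks four inequalities as not known to be consistently strict:
\[
\rr\leq\max\{\sz,\ger b\},\qquad \sz\leq\szo,\qquad \szi\leq\ger c,\qquad \rri\leq\max\{\szi,\ger d\}.
\]
Rodrigues showed that the first is an equality. We decide the other three, and we improve the lower bound $\covM\leq\szi$ of \cite{BBH}:
\begin{itemize}
\item $\sz=\szo$, and this is the least size of a Schur family (Theorem~\ref{thm:equal});
\item $\szi\geq\min\{\ger r,\ger d\}$ (Theorem~\ref{thm:lower});
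\item $\szi=\aleph_1<\ger c$ in the Sacks model (Theorem~\ref{thm:sacks});
\item consistently $\ger d=\rri<\szi$ (Theorem~\ref{thm:zykov}).
\end{itemize}
In particular, ZFC proves
\[
\sz=\szo\ \leq\ \rr\ \leq\ \min\{\szi,\rri\}.
\]
One comparison among these five cardinals remains undecided: we do not know whether $\szi<\rri$ is consistent (Question~\ref{que}).

Sections~\ref{sec:schur} and \ref{sec:long} use no forcing. Sections~\ref{sec:sacks} and \ref{sec:zykov} assume familiarity with countable support iterations.

\section{Schur families: $\sz=\szo$}\label{sec:schur}

In this section we turn a family that produces divergence into one that produces oscillation. The difficulty is that a subseries may diverge very slowly, whereas oscillation requires overturning everything accumulated so far. The main idea is that an algebra of sets which always detects some correlation with a pattern of signs must sometimes reproduce the pattern almost exactly.

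\begin{df}
A family $\A\subseteq\mathcal P(\N)$ is \emph{Schur} if $\|\mu_k\|_1\to0$ whenever $(\mu_k)$ is a sequence in $\ell_1$ with $\mu_k(A)\to0$ for every $A\in\A$. Let $\sch$ be the least size of a Schur family.
\end{df}

Schur families were studied by Sobota \cite{Sobota}, who proved that $\ger p\leq\sch\leq\nonM$.

\begin{la}\label{la:schur}
If $\sz<\ger b$, then $\sch\leq\sz$.
\end{la}

\begin{proof}
Let $\A$ be a family of size $\sz$ as in the definition of $\sz$. We may assume that it contains $\N$ and all singletons. We show that $\A$ is Schur.

Otherwise, after passing to a subsequence and normalizing, we have vectors $\mu_k$ of norm $1$ with $\mu_k(A)\to0$ for all $A\in\A$. In particular $\mu_k\to0$ coordinatewise. By passing to a further subsequence and making a perturbation that tends to $0$ in norm, we may assume that the supports are finite and that each lies entirely to the left of the next.

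For $A\in\A$, choose $f_A(j)$ so that $|\mu_k(A)|\leq2^{-j}$ for $k\geq f_A(j)$. Since $|\A|<\ger b$, some strictly increasing $g$ eventually dominates every $f_A$. Put
\[
a=\sum_j\frac1j\,\mu_{g(j)}.
\]
Then $\sum|a_n|=\infty$. For $A\in\A$ the series $\sum_j\mu_{g(j)}(A)/j$ converges, and the part of any partial sum coming from the $j$th block is at most $1/j$ in absolute value. Hence $\sum_{n\in A}a_n$ converges. The case $A=\N$ shows that $\sum a_n$ is conditionally convergent, contradicting the choice of $\A$.
\end{proof}

The next lemma is proved by an energy increment argument in Hilbert space.

\begin{la}\label{la:amplify}
Let $\A$ be an algebra of subsets of $\N$ that is Schur. Let $\|\mu_k\|_1=1$ and $P_k=\{n:\mu_k(n)>0\}$ for all $k$. For every $\eps>0$ there is $A\in\A$ such that $|\mu_k|(A\triangle P_k)<\eps$ for infinitely many $k$.
\end{la}

\begin{proof}
Let $X$ be the linear span of the functions $1_A$, $A\in\A$. Let $\phi_k$ be $1$ on $P_k$ and $-1$ elsewhere. Write $\langle f,g\rangle_k=\sum_nf(n)g(n)|\mu_k(n)|$, and let $\|\cdot\|_{(k)}$ be the associated seminorm. For infinite $E\subseteq\N$, define
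\[
d(E)=\inf_{f\in X}\ \liminf_{k\in E}\|\phi_k-f\|_{(k)}^2.
\]
Note that $E'\subseteq^*E$ implies $d(E')\geq d(E)$.

Starting from $E_0=\N$, choose $f_j\in X$ and infinite sets $E_j\subseteq E_{j-1}$ such that
\[
d_j=\lim_{k\in E_j}\|\phi_k-f_j\|_{(k)}^2
\]
exists and is at most $d(E_{j-1})+1/j$. We may take $|f_j|\leq1$, since truncation preserves $X$ and does not increase the distance to any $\phi_k$. Let $E$ be an infinite set almost contained in every $E_j$, and put $d=d(E)$. Then $d\leq d_j\leq d+1/j$ for all $j$. We will show that $d=0$.

First, for $A\in\A$ and $i\in\N$,
\begin{equation}\label{eq:orth}
\limsup_{k\in E}|\langle\phi_k-f_i,1_A\rangle_k|\leq 1/\sqrt i.
\end{equation}
Indeed, if these inner products tend to $t$ along an infinite subset of $E$, then using $f_i+t1_A$ in the definition of $d(E)$ gives $d\leq d_i-2t^2+t^2$. Second, the parallelogram law gives
\[
\|f_i-f_j\|_{(k)}^2=2\|\phi_k-f_i\|_{(k)}^2+2\|\phi_k-f_j\|_{(k)}^2-4\Big\|\phi_k-\frac{f_i+f_j}2\Big\|_{(k)}^2.
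\]
For $i\leq j$, the upper limit of this along $E$ is at most $2d_i+2d_j-4d\leq4/i$. We can therefore choose $k_1<k_2<\cdots$ in $E$ so that
\[
\|f_i-f_j\|_{(k_j)}^2\leq5/i\ \text{ for all }i\leq j,\qquad \|\phi_{k_j}-f_j\|_{(k_j)}^2\geq d-1/j.
\]

Define $\nu_j\in\ell_1$ by $\nu_j(n)=(\phi_{k_j}(n)-f_j(n))|\mu_{k_j}(n)|$. By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
\[
\limsup_j|\nu_j(A)|\leq(1+\sqrt5)/\sqrt i
\]
for every $A\in\A$ and every $i$. Thus $\nu_j(A)\to0$, and since $\A$ is Schur, $\|\nu_j\|_1\to0$. But $|\phi_{k_j}-f_j|\leq2$, so $d-1/j\leq2\|\nu_j\|_1$. Hence $d=0$.

Now take $j>1/\eps$ and $A=\{n:f_j(n)>0\}\in\A$. On $A\triangle P_k$ we have $|\phi_k-f_j|\geq1$, so $|\mu_k|(A\triangle P_k)<\eps$ for all large $k\in E$.
\end{proof}

\begin{la}\label{la:osc}
Let $\A$ be a Schur algebra. For every conditionally convergent series $\sum a_n$ there is $A\in\A$ such that the partial sums of $\sum_{n\in A}a_n$ have upper limit $\infty$ and lower limit $-\infty$. Consequently $\szo\leq\sch$.
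\end{la}

\begin{proof}
Partition $\N$ into successive finite intervals $J_l$ whose masses $m_l=|a|(J_l)$ satisfy $m_l\geq l(1+\sum_{i<l}m_i)$. Since $a(J_l)\to0$, both $a^+(J_l)$ and $a^-(J_l)$ are $(\frac12+o(1))m_l$.

Let $\mu_k$ equal $a/(2m_{2k-1})$ on $J_{2k-1}$, equal $-a/(2m_{2k})$ on $J_{2k}$, and vanish elsewhere. Apply Lemma~\ref{la:amplify} with $\eps=1/8$. For infinitely many $k$, the resulting set $A$ satisfies $|a|((A\triangle P_k)\cap J_l)<m_l/4$ for both $l=2k-1$ and $l=2k$. For these $k$,
\[
a(A\cap J_{2k-1})\geq(\tfrac14-o(1))m_{2k-1},\qquad a(A\cap J_{2k})\leq-(\tfrac14-o(1))m_{2k}.
\]
The terms before $J_l$ contribute at most $m_l/l$ in absolute value, which proves the first assertion. The second follows by passing from a Schur family to the algebra that it generates.
\end{proof}

\begin{thm}\label{thm:equal}
$\sz=\szo=\sch$.
\end{thm}

\begin{proof}
If $\sz<\ger b$, then Lemmas~\ref{la:schur} and \ref{la:osc} give $\sch\leq\sz\leq\szo\leq\sch$. If $\sz\geq\ger b$, then $\sz\leq\szo\leq\max\{\sz,\ger b\}=\sz$. In this second case the theorems of Sobota and Rodrigues give $\sch\leq\nonM=\sz$, and Lemma~\ref{la:osc} gives the reverse inequality.
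\end{proof}

The equality $\sz=\szo$ does not depend on \cite{Rod} or \cite{Sobota}. The theorem also transfers the results of \cite{BBH} to Schur families. For example, $\ger s\leq\sch$, and $\sch<\ger b$ in the Laver model.

\section{Long intervals: $\szi\geq\min\{\ger r,\ger d\}$}\label{sec:long}

In this section we raise the lower bound for $\szi$. We cut a fixed series into intervals that are often long enough for a given subseries to move a great distance, and then we use a splitting set to reverse the direction of some of these movements. Long intervals are used in a related way in the proof of $\ger d\leq\rri$ in \cite{rearr}.

Recall that the \emph{reaping number} $\ger r$ is the least size of a family of infinite subsets of $\N$ that are not all split by one set.

\begin{thm}\label{thm:lower}
$\szi\geq\min\{\ger r,\ger d\}$.
\end{thm}

\begin{proof}
Let $|\A|<\min\{\ger r,\ger d\}$ and put $b_n=(-1)^n/n$. Let $\A'$ consist of those $A\in\A$ for which $\sum_{n\in A}b_n$ has unbounded partial sums. For $A\in\A'$, choose a sign $\tau_A$ and an increasing function $f_A$ such that for every $m$ there is $m'\in(m,f_A(m)]$ with
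\[
\tau_A\,b(A\cap(m,m'])>2^m(m+1).
\]

Since $|\A|<\ger d$, there is a sequence $x_1<x_2<\cdots$ that is not eventually dominated by any of the functions $j\mapsto f_A^j(j)$, where the exponent denotes iteration. By increasing the $x_j$, we may arrange that the intervals $J_j=(x_j,x_{j+1}]$ satisfy $|b|(J_j)\geq2^j$. Each set
\[
E_A=\{j:x_{j+1}\geq f_A(x_j)\}
\]
is infinite, for otherwise there is $j_0$ such that $x_j\leq f_A^{j-j_0}(x_{j_0})\leq f_A^j(j)$ for all large $j$. Since $|\A|<\ger r$, some $c:\N\to\{1,-1\}$ takes both values infinitely often on every $E_A$. Put $a_n=c(j)2^{-j}b_n$ for $n\in J_j$, and $a_n=0$ for $n\leq x_1$.

If the partial sums of $\sum_{n\in A}b_n$ are bounded, then $\sum_{n\in A}a_n$ converges, because the weights $2^{-j}$ are summable. This applies to $A=\N$. As $|a|(J_j)\geq1$, the series $\sum a_n$ is conditionally convergent.

If $A\in\A'$ and $j\in E_A$, then some $m'\in J_j$ satisfies
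\[
c(j)\tau_A\,a(A\cap(x_j,m'])>x_j+1,
\]
while $|a(A\cap[1,x_j])|\leq x_j$. So the partial sums of $\sum_{n\in A}a_n$ are infinitely often above $1$ and infinitely often below $-1$. Thus no member of $\A$ gives a subseries tending to $\pm\infty$.
\end{proof}

Both $\ger b$ and $\covM$ are at most $\min\{\ger r,\ger d\}$ \cite{hdbk}. The theorem therefore contains the bound $\covM\leq\szi$, and the results quoted in Section~\ref{sec:defs} give the following.

\begin{cor}\label{cor:lower}
$\szi\geq\max\{\sz,\ger b\}=\rr=\nonM$. If $\ger d\leq\ger r$, then $\rri\leq\szi$.
\end{cor}

\section{The Sacks model: $\szi<\ger c$}\label{sec:sacks}

In this section we show that the ground model sets witness $\szi=\aleph_1$ in the Sacks model. We find the first stage of the iteration at which a suitable index set appears, and we work back from that stage to the ground model. The minimality of the stage, together with the preservation of P-points, keeps the terms of the wrong sign under control.

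A \emph{$P^+$-coideal} on a countably infinite set is a nonempty family $\C$ of infinite subsets with the following properties. It is closed under supersets and finite changes, it contains $W$ or $W'$ whenever it contains $W\cup W'$, and every decreasing sequence in $\C$ has a pseudo-intersection in $\C$. For example, if $w_n\geq0$ and $\sum w_n=\infty$, then $\{W:w(W)=\infty\}$ is a $P^+$-coideal. The next lemma is folklore.

\begin{la}\label{la:ppoint}
Under CH, every $P^+$-coideal contains a P-point.
\end{la}

\begin{proof}
List the subsets of the underlying set as $Y_\alpha$, $\alpha<\omega_1$. Recursively choose a $\subseteq^*$-decreasing sequence of sets $W_\alpha\in\C$ with $W_\alpha$ either contained in $Y_\alpha$ or disjoint from it. These sets generate the required ultrafilter.
\end{proof}

Let $V$ satisfy CH, and let $\PP$ be the countable support iteration of Sacks forcing of length $\omega_2$. Write $V_\eta$ for the extension by the first $\eta$ steps. We recall some standard facts \cite{BL,BJ}. The final model has the same cardinals as $V$ and satisfies $\ger c=\aleph_2$. Each of its reals lies in some $V_\eta$ with $\eta<\omega_2$, and these $V_\eta$ satisfy CH. In $V_\eta$, the remaining forcing $\PP^\eta$ is the countable support iteration of Sacks forcing along $[\eta,\omega_2)$. It \emph{preserves P-points}: every P-point of $V_\eta$ generates an ultrafilter in the final model.

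For a perfect tree $T$ and $s\in2^n$, let $T*s$ be the subtree obtained by following $s$ at the first $n$ splittings. For $p\in\PP^\eta$, a finite $F\subseteq[\eta,\omega_2)$ and $\sigma:F\to2^n$, let $p*\sigma$ be the result of replacing $p(\beta)$ by $p(\beta)*\sigma(\beta)$ for each $\beta\in F$. Write $q\leq_{F,n}p$ if $q\leq p$ and $q*\sigma\leq p*\sigma$ for all such $\sigma$. We use the following facts from \cite{BL}.
\begin{itemize}
\item[(S1)] The conditions $p*\sigma$ form a finite maximal antichain below $p$.
\item[(S2)] If $r\leq p*\sigma$, there is $q\leq_{F,n}p$ with $q*\sigma\leq r$. Hence, if $D$ is open and dense below $p$, there is $q\leq_{F,n}p$ with $q*\sigma\in D$ for all $\sigma$.
\item[(S3)] If $p_{k+1}\leq_{F_k,k}p_k$ for all $k$, where the $F_k$ increase and their union contains the supports of all the $p_k$, then the $p_k$ have a common extension.
\end{itemize}

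Call a set $W$ \emph{one-sided} for $a$ if exactly one of $a^+(W)$ and $a^-(W)$ is finite. In that case $\sum_{n\in W}a_n$ diverges to $\infty$ or to $-\infty$.

\begin{thm}\label{thm:sacks}
Every conditionally convergent series in the Sacks model has a one-sided set in $V$. Hence $\szi=\aleph_1<\ger c$ in that model.
\end{thm}

Fix a name $\dot a$ for a conditionally convergent series and an arbitrary condition. The set of indices of positive terms is one-sided, so there is a least $\xi<\omega_2$ such that $V_\xi$ contains a one-sided set. Extend the condition to some $p^*$ that decides $\xi$. Extending further, and replacing $\dot a$ by $-\dot a$ if necessary, we obtain a name $\dot H$ for a set in $V_\xi$ such that
\[
p^*\forces\ \dot a^+(\dot H)=\infty\ \text{ and }\ \dot a^-(\dot H)<\infty.
\]
For the rest of the section, all generic filters contain the appropriate restriction of $p^*$, and all conditions in $\PP^\eta$ extend $p^*\re[\eta,\omega_2)$.

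\begin{la}\label{la:harmless}
Let $\eta<\xi$. In $V_\eta$, let $\U$ be a P-point, $p\in\PP^\eta$, $F\subseteq[\eta,\omega_2)$ finite, $n\in\N$ and $\eps>0$. There are $W\in\U$ and $q\leq_{F,n}p$ with $q\forces\dot a^-(W)\leq\eps$.
\end{la}

\begin{proof}
In the final model, some $W\in\U$ is contained in $\{i:a_i\geq0\}$ or in its complement. So $a^-(W)=0$ or $a^+(W)=0$. Since $W\in V_\eta$ and $\eta<\xi$, the set $W$ is not one-sided, so $a^-(W)<\infty$ in either case. Removing an initial segment of $W$ makes $a^-(W)\leq\eps$.

Thus the conditions that force $\dot a^-(W)\leq\eps$ for a specific $W\in\U$ form an open set that is dense below $p$. Apply (S2), intersect the finitely many resulting members of $\U$, and use (S1).
\end{proof}

\begin{df}
Work in $V_\eta$, and let $p\in\PP^\eta$, $\sigma:F\to2^n$ and $\eps>0$. A \emph{plan} for $(p,\sigma,\eps)$ is a sequence $w$ of nonnegative rationals with $\sum w_i=\infty$ and the following property. For every $m$, putting $B=\{i\leq m:w_i>0\}$, there is $q\leq_{F,n}p$ such that
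\[
q\forces\dot a^-(B)\leq\eps\qquad\text{and}\qquad q*\sigma\forces\dot a_i\geq w_i\text{ for all }i\in B.
\]
\end{df}

\begin{la}\label{la:descent}
Let $\eta\leq\beta\leq\xi$ and $F\subseteq[\beta,\omega_2)$. In $V_\eta$, suppose that $p\re\beta$ forces that $V_\beta$ contains a plan for $(p\re[\beta,\omega_2),\sigma,\eps)$. Then $V_\eta$ contains a plan for $(p,\sigma,\eps)$.
\end{la}

\begin{proof}
Let $\dot w$ name the given plan. Choose a decreasing sequence of conditions $r_j\leq p\re\beta$ deciding longer and longer initial segments of $\dot w$, so that the segment decided by $r_j$ has sum at least $j$. Let $w$ be the union of these segments.

Given $m$, take $r_j$ deciding the first $m$ terms. It forces that some extension of $p\re[\beta,\omega_2)$ witnesses the defining property of a plan for these terms. Extend $r_j$ and append such a witness to obtain $q\in\PP^\eta$. Since $F$ has no elements below $\beta$, we have $q\leq_{F,n}p$, as required.
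\end{proof}

\begin{mainlem}\label{la:plans}
For every $\eta\leq\xi$, every triple $(p,\sigma,\eps)$ in $V_\eta$ has a plan.
\end{mainlem}

\begin{proof}
We use induction on $|F\cap\xi|$, for all $\eta$ at once.

Suppose that $F\cap\xi=\emptyset$. By Lemma~\ref{la:descent} we may assume $\eta=\xi$, so the set $H$ belongs to the model in which we are working. By (S1) and (S2), there are a cofinite subset $H'$ of $H$ and $q\leq_{F,n}p$ forcing $\dot a^-(H')\leq\eps$. Since $q$ forces $\dot a^+(H')=\infty$, we can choose a decreasing sequence $r_j\leq q*\sigma$, successive finite sets $C_j\subseteq H'$, and positive rationals $w_i$ for $i\in C_j$, such that
\[
w(C_j)\geq1\qquad\text{and}\qquad r_j\forces\dot a_i\geq w_i\text{ for all }i\in C_j.
\]
Let $w$ vanish elsewhere. Applying (S2) to the conditions $r_j\leq q*\sigma$ shows that $w$ is a plan.

Now suppose that $\min F<\xi$. By Lemma~\ref{la:descent} we may assume $\eta=\min F$. Put $F'=F\setminus\{\eta\}$. For $s\in2^n$, let $p^s$ be $p$ with $p(\eta)$ replaced by $p(\eta)*s$. The induction hypothesis in $V_{\eta+1}$, followed by Lemma~\ref{la:descent}, gives a plan $w\in V_\eta$ for $(p^{\sigma(\eta)},\sigma\re F',\eps)$.

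By Lemma~\ref{la:ppoint}, there is a P-point $\U\in V_\eta$ with $w(W)=\infty$ for all $W\in\U$. For each $s\neq\sigma(\eta)$, Lemma~\ref{la:harmless} gives $W_s\in\U$ and $q^s\leq_{F',n}p^s$ forcing $\dot a^-(W_s)\leq\eps$. Let $W\in\U$ be the intersection of these $W_s$. We claim that $w\cdot1_W$ is a plan for $(p,\sigma,\eps)$.

Its sum is infinite by the choice of $\U$. Given $m$, let $q^{\sigma(\eta)}\leq_{F',n}p^{\sigma(\eta)}$ be the condition provided by the plan $w$. Define $q$ by putting $q(\eta)=\bigcup_sq^s(\eta)$ and, above $\eta$, following $q^s$ when the $\eta$th generic real is a branch of $q^s(\eta)$. For every $\tau:F\to2^n$, the condition $q*\tau$ is equivalent to $q^{\tau(\eta)}*(\tau\re F')$. Therefore $q\leq_{F,n}p$. Each $q^s$ forces $\dot a^-(B)\leq\eps$ for $B=\{i\in W:i\leq m,\ w_i>0\}$, so $q$ forces this too. Finally, $q*\sigma$ forces $\dot a_i\geq w_i$ on $B$.
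\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sacks}]
Work in $V$. We construct a fusion sequence starting from $p_1=p^*$, choosing the $F_k$ by the usual bookkeeping so that (S3) applies.

Given $p_k$ and $F_k$, let $N_k$ be the number of functions $\sigma:F_k\to2^k$. Treat these functions one after another. For each, apply the Main Lemma to the current condition with $\eps=2^{-k}/N_k$, choose $m$ so that the first $m$ terms of the plan have sum at least $k$, and pass to the resulting $\leq_{F_k,k}$-extension. Let $p_{k+1}$ be the last condition, and let $B_k$ be the union of the $N_k$ finite sets used. By (S1),
\[
p_{k+1}\forces\ \dot a^-(B_k)\leq2^{-k}\ \text{ and }\ \dot a^+(B_k)\geq k.
\]
The set $A=\bigcup_kB_k$ belongs to $V$. A common extension of the $p_k$ forces $\dot a^-(A)\leq1$ and $\dot a^+(A)=\infty$. As the initial condition was arbitrary and $|\mathcal P(\N)\cap V|=\aleph_1$, the theorem follows.
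\end{proof}

\section{P-points and permutations: a criterion for $\rri=\aleph_1$}\label{sec:perm}

To separate $\rri$ from $\szi$, we need a way of keeping $\rri$ small. The consistency of $\rri<\ger c$ was proved in \cite{rearr} by adding permutations generically. Here we show that two preservation properties suffice. The device of choosing a P-point that avoids a suitable $F_\sigma$ ideal also appears in Zapletal's work \cite{Zap} on P-point preservation.

We use the Steinitz lemma in the form given in \cite{GS}: finitely many vectors of norm at most $1$ and sum $0$ in a $d$-dimensional normed space can be ordered so that all partial sums have norm at most $d$.

Let $I$ be a finite set, $v\in\mathbb R^I$ and $L>0$. A list $t$ of distinct elements of $I$ is \emph{$L$-good for $v$, with sign $s\in\{1,-1\}$,} if $s\,v(t)\geq L$ and $s\,v(t')\geq-2$ for every initial segment $t'$ of $t$.

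\begin{la}\label{la:lists}
Let $v^1,\dots,v^d\in\mathbb R^I$ satisfy $\|v^j\|_\infty\leq1/d$ and $\|v^j\|_1>4d^2(L+1)$. Then a single list is $L$-good for all the $v^j$, with signs depending on $j$.
\end{la}

\begin{proof}
Choose $C_j\subseteq I$ with $|v^j(C_j)|\geq\|v^j\|_1/2$. Let $h=\frac1d\sum_j\theta_j1_{C_j}$, where the $\theta_j$ are independent and uniform in $[0,1]$. As a function of $\theta_j$, the inner product $\langle v^j,h\rangle$ is affine with slope greater than $2d(L+1)$ in absolute value. So it lies in $[-L-1,L+1]$ with probability less than $1/d$. We may therefore fix $h\in[0,1]^I$ with $|\langle v^j,h\rangle|>L+1$ for all $j$.

Let $g$ be an extreme point of the polytope
\[
\{g\in[0,1]^I:\langle v^j,g\rangle=\langle v^j,h\rangle\text{ for all }j\}.
\]
At most $d$ coordinates of $g$ are not integers. Hence $F=\{n:g(n)=1\}$ satisfies $|v^j(F)|>L$ for all $j$.

For $n\in F$ put $u_n=(v^1(n),\dots,v^d(n))$, and let $\bar u$ be the mean of these vectors. The vectors $u_n-\bar u$ have sum $0$ and supremum norm at most $2/d$. By the Steinitz lemma, $F$ has an ordering $t$ such that $v^j(t')$ is within $2$ of $\frac{|t'|}{|F|}v^j(F)$ for all $j$ and all initial segments $t'$. This list is as required.
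\end{proof}

\begin{thm}\label{thm:criterion}
Let $V$ satisfy CH. Let $V'$ be a forcing extension in which every function $\N\to\N$ is dominated by one from $V$, and every P-point of $V$ generates an ultrafilter. Then every conditionally convergent series in $V'$ is rearranged to diverge to $\infty$ or to $-\infty$ by a permutation in $V$.
\end{thm}

\begin{proof}
Let $\sum a_n$ be the series. By adding an absolutely convergent series, we may assume that its terms are rational. Using domination, choose in $V$ a partition of $\N$ into intervals $I_k=[n_k,n_{k+1})$ so that, for all large $k$, the vector $v=a\re I_k$ satisfies
\[
\|v\|_\infty\leq1/k\qquad\text{and}\qquad\|v\|_1>4k^2(2n_k+1).
\]
Call the rational vectors on $I_k$ satisfying these inequalities \emph{admissible}. They all belong to $V$. Let $T_k$ be the finite set of nonempty lists of distinct elements of $I_k$. For lists in $T_k$, ``good'' will mean $2n_k$-good.

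In $V$, let $\C$ consist of the sets $W\subseteq\bigcup_kT_k$ with the following property: for each $d$ there are infinitely many $k$ such that any $d$ admissible vectors on $I_k$ have a common good list in $W\cap T_k$. We check that $\C$ is a $P^+$-coideal. It is nonempty by Lemma~\ref{la:lists}, its members are infinite, and it is closed under supersets and finite changes. If $d$ and $d'$ witness that $W$ and $W'$ are not in $\C$, then $d+d'$ witnesses that $W\cup W'$ is not. Given a decreasing sequence $W_d$ in $\C$, choose increasing indices $k(d)$ that work for $W_d$ and $d$. Then $\bigcup_d(W_d\cap T_{k(d)})$ is a pseudo-intersection in $\C$. By Lemma~\ref{la:ppoint}, $\C$ contains a P-point $\U\in V$.

In $V'$, sort the lists $t\in T_k$, for all $k$, into three classes: good for $a\re I_k$ with sign $1$, good with sign $-1$, and not good. Some $W\in\U$ lies in one class. Since $W\in\C$, this is not the third class. By symmetry, assume that it is the first.

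In $V$, choose $k_1<k_2<\cdots$, with $k_1$ large enough that all $a\re I_{k_j}$ are admissible, and choose $t_j\in W\cap T_{k_j}$. Define a permutation as follows. First list $t_1$. Then, for $j=1,2,\dots$, list $t_{j+1}$, followed in increasing order by all numbers below $n_{k_j+1}$ that have not yet been listed.

Let $C$ bound the absolute values of the partial sums of $\sum a_n$. While $t_{j+1}$ is being listed, the set of indices used is the disjoint union of an initial interval, $t_j$, and an initial segment of $t_{j+1}$. The partial sum is thus at least $-C+2n_{k_j}-2$. During the rest of step $j$, the set of indices used is the disjoint union of an initial interval, a subset of $t_j$, and $t_{j+1}$. Since $|a|(t_j)\leq|I_{k_j}|\leq n_{k_{j+1}}$, the partial sum is at least $-C+n_{k_{j+1}}$. So the rearranged series diverges to $\infty$.
\end{proof}

\section{Zykov graphs: $\rri<\szi$}\label{sec:zykov}

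In this section we construct a model to which Theorem~\ref{thm:criterion} applies, but in which $\szi=\aleph_2$. We attach a series to each vertex of a graph so that no index set sends two adjacent series to the same infinity, and then we add a vertex generically. The use of finite configurations of incompatible series is in the spirit of Nazarov's example \cite{Brian} and of \cite{BrianLarson}.

We begin with the oriented form of Zykov's graphs \cite{Zykov}; see \cite{Girao} for this orientation and other uses of it. Let $Z_1$ be a single vertex. To form $Z_{n+1}$, take disjoint copies of $Z_1,\dots,Z_n$. For every choice of one vertex from each copy, add a new vertex that receives an edge from each chosen vertex.

The chromatic number satisfies $\chi(Z_n)\geq n$. Indeed, given a proper coloring of $Z_{n+1}$, we can inductively choose vertices of distinct colors from the $n$ copies, and the corresponding new vertex needs another color. Also by induction, $Z_n$ has no directed cycle and has at most one directed path from any vertex $u$ to any vertex $v$. When this path exists, let $\ell(u,v)$ be its length, with $\ell(u,u)=0$. If $\ell(u,v)$ is defined and $v\to v'$ is an edge, then $\ell(u,v')=\ell(u,v)+1$.

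Let $X=\prod_nZ_n$. For $x,y\in X$, write $x\to y$ if they differ at exactly one coordinate $n$, and $x(n)\to y(n)$ there.

\begin{la}\label{la:series}
There is a continuous assignment of conditionally convergent series $\sum_na^x_n$ to the points $x\in X$ with the following property. If $x\to y$ and $A\subseteq\N$, then $\sum_{n\in A}a^x_n$ and $\sum_{n\in A}a^y_n$ are not both $\infty$ and not both $-\infty$.
\end{la}

\begin{proof}
List the nonempty finite initial segments of points of $X$, without repetition, as $s_1,s_2,\dots$. Put
\[
\ell_j(x)=\sum_{n\leq|s_j|}\ell(s_j(n),x(n))
\]
when all the summands are defined, and let $L_j\in\N$ bound the values of $\ell_j$. Recursively define successive intervals $I_j$ partitioning $\N$ by
\[
m_j=\min I_j,\qquad\Lambda_j=2^{j+1}m_j,\qquad|I_j|=2j\Lambda_j^{L_j}.
\]
For $n\in I_j$ put
\[
a^x_n=\frac{(-1)^n(-\Lambda_j)^{\ell_j(x)}}{j\Lambda_j^{L_j}}
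\]
if $\ell_j(x)$ is defined, and $a^x_n=0$ otherwise.

On $I_j$ there is an even number of terms, alternating in sign, with a common absolute value at most $1/j$. So the series converges. It converges conditionally because $|a^x|(I_j)=2$ whenever $s_j$ is an initial segment of $x$.

Suppose that $x\to y$. For all large $j$, the segment $s_j$ includes the coordinate at which $x$ and $y$ differ. For these $j$, either $a^x$ vanishes on $I_j$ or $a^y=-\Lambda_ja^x$ on $I_j$. If $\sum_{n\in A}a^x_n=\infty$, then $a^x(A\cap I_j)\geq2^{-j}$ for infinitely many $j$. For large such $j$ we get $a^y(A\cap I_j)\leq-2m_j$, while the earlier terms contribute less than $m_j$. So $\sum_{n\in A}a^y_n$ has infinitely many negative partial sums. The case of $-\infty$ is symmetric.
\end{proof}

The next notion of forcing is a lim sup creature forcing in the style of Ros\l anowski and Shelah \cite{RS}. We prove the properties that we need directly.

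\begin{df}
A condition in $\ZZ$ is a sequence $p$ of nonempty sets $p(n)\subseteq Z_n$ such that the chromatic numbers $\chi(p(n))$ of the induced subgraphs are unbounded. Conditions are ordered by coordinatewise inclusion. We write $\dot x$ for the generic point of $X$.
\end{df}

Let $p[m]=\prod_{n\leq m}p(n)$. For $s\in p[m]$, let $p^s$ be the result of replacing $p(n)$ by $\{s(n)\}$ for $n\leq m$. These conditions form a finite maximal antichain below $p$.

\begin{la}\label{la:fusion}
Given $p\in\ZZ$ and dense open sets $D_1,D_2,\dots$, there are $q\leq p$ and $m_1<m_2<\cdots$ such that $q^s\in D_j$ for all $j$ and all $s\in q[m_j]$. The forcing $\ZZ$ is proper and $\omega^\omega$-bounding.
\end{la}

\begin{proof}
Put $p_1=p$. Given $p_j$, choose $m_j$, larger than its predecessors, so that $\chi(p_j(n))\geq j$ for some $n\leq m_j$. Treating the members of $p_j[m_j]$ one at a time, shrink only the coordinates above $m_j$ to obtain $p_{j+1}$ with $p_{j+1}^s\in D_j$ for all $s\in p_j[m_j]$. The coordinatewise limit $q$ is a condition with the stated property.

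Bounding follows by taking $D_j$ to decide the $j$th value of a function. For properness, let the $D_j$ list the dense open sets in a countable elementary submodel containing $p$, and carry out each step in that submodel.
\end{proof}

To prove that P-points are preserved, we combine the Galvin--Glazer method of idempotent ultrafilters \cite{HS} with the \emph{P-point game} for an ultrafilter $\U$. In round $j$ of this game, player I plays $W_j\in\U$ and player II plays a finite set $w_j\subseteq W_j$. Player II wins if $\bigcup_jw_j\in\U$. If $\U$ is a P-point, then player I has no winning strategy \cite[Section 4.4]{BJ}.

\begin{la}\label{la:preserve}
$\ZZ$ preserves P-points.
\end{la}

\begin{proof}
Let $\U$ be a P-point and let $p$ force $\dot Y\subseteq\N$. By Lemma~\ref{la:fusion}, we may assume that for each $i$ there is $m$ such that every $p^s$ with $s\in p[m]$ decides whether $i\in\dot Y$. Thus each point of $\prod_np(n)$ determines an interpretation of $\dot Y$.

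Fix $z\in\prod_np(n)$. Let $S$ be the set of nonempty finite partial functions $t$ with $t(n)\in p(n)$ on their domains. Let $z_t$ be $z$ overwritten by $t$, and let $Y_t$ be the interpretation of $\dot Y$ determined by $z_t$. Write $t<t'$ if the domain of $t$ lies entirely below that of $t'$. For $E\subseteq S$ put
\[
t^{-1}E=\{t'\in S:t<t'\text{ and }t\cup t'\in E\}.
\]

A \emph{$j$-line} is a subset of $S$ whose members have a common domain and agree except at one coordinate, where their values form a set of chromatic number at least $j$. Call $E\subseteq S$ \emph{large} if, for all $j$ and $m$, it contains a $j$-line with domain above $m$. The set $S$ is large. If a $2j$-line is divided into two parts, one part is a $j$-line. So whenever a union of two sets is large, one of them is large.

It follows that the set $\Gamma$ of ultrafilters on $S$ consisting of large sets is nonempty and compact. Each member of $\Gamma$ contains, for every $m$, the set of functions with domain above $m$. The usual product
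\[
\V\W=\{E:\{t:t^{-1}E\in\W\}\in\V\}
\]
is therefore defined on $\Gamma$, and it is associative and continuous in $\V$. It takes values in $\Gamma$: if $E\in\V\W$, choose $t$ with domain above $m$ and $t^{-1}E\in\W$, and adjoin $t$ to the members of a $j$-line in $t^{-1}E$. By the Ellis--Numakura lemma, there is $\V\in\Gamma$ with $\V\V=\V$.

Replacing $\dot Y$ by its complement if necessary, assume that $E=\{t:Y_t\in\U\}$ belongs to $\V$. For any set $K\in\V$, idempotence gives $K^\star=\{t\in K:t^{-1}K\in\V\}\in\V$. Thus $E^\star\in\V$, and for $t\in E^\star$ we have $t^{-1}(E^\star)=(t^{-1}E)^\star\in\V$.

We describe a strategy for player I. She maintains a finite set $\Sigma_j\subseteq E^\star$ of functions with a common domain, beginning with a singleton $\Sigma_1$. In round $j$ she plays $\bigcap_{t\in\Sigma_j}Y_t\in\U$. After the reply $w_j$, she chooses $m_j$ above the domain of $\Sigma_j$ so that every $p^s$ with $s\in p[m_j]$ decides $\dot Y\cap w_j$. She then chooses a $j$-line
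\[
L_j\subseteq\bigcap_{t\in\Sigma_j}t^{-1}(E^\star)
\]
with domain above $m_j$, and puts $\Sigma_{j+1}=\{t\cup t':t\in\Sigma_j,\ t'\in L_j\}$.

Player II wins some play against this strategy. For that play, put $q(n)=\{t(n):t\in\Sigma_j\}$ if $n$ is in the domain of some $\Sigma_j$, and $q(n)=\{z(n)\}$ otherwise. The lines $L_j$ ensure that $q$ is a condition, and $q\leq p$. Each $\Sigma_j$ is a product of sets of vertices, and later lines lie above $m_j$. So every $s\in q[m_j]$ is an initial segment of $z_t$ for some $t\in\Sigma_j$. Since $w_j\subseteq Y_t$, we have $p^s\forces w_j\subseteq\dot Y$. Therefore $q$ forces $\dot Y$ to contain $\bigcup_jw_j$, which is a member of $\U$.
\end{proof}

\begin{la}\label{la:generic}
For every ground model set $A$, $\ZZ$ forces that $\sum_{n\in A}a^{\dot x}_n$ is neither $\infty$ nor $-\infty$.
\end{la}

\begin{proof}
Suppose that $p$ forces the sum to be $\infty$; the other case is the same. Some $p(n)$ contains an edge $u\to v$. Let $p_u$ and $p_v$ be obtained from $p$ by replacing $p(n)$ with $\{u\}$ and $\{v\}$. Changing $u$ to $v$ at coordinate $n$ is an isomorphism from the forcing below $p_u$ to the forcing below $p_v$. So if $x$ is generic below $p_u$, the point $y$ obtained by this change is generic below $p_v$ and gives the same extension. In that extension $x\to y$ and both subseries sum to $\infty$, contradicting Lemma~\ref{la:series}.
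\end{proof}

\begin{thm}\label{thm:zykov}
It is consistent that $\ger r=\ger d=\rri=\aleph_1$ and $\szi=\ger c=\aleph_2$.
\end{thm}

\begin{proof}
Over a model of CH, iterate $\ZZ$ with countable support for $\omega_2$ steps. The iteration is proper and $\aleph_2$-c.c., and it forces $\ger c=\aleph_2$. Countable support iterations of proper forcings preserve both $\omega^\omega$-bounding and the property of preserving P-points \cite[Chapter 6]{BJ}. By Lemmas~\ref{la:fusion} and \ref{la:preserve}, the final model therefore satisfies $\ger r=\ger d=\aleph_1$, and Theorem~\ref{thm:criterion} gives $\rri=\aleph_1$.

Any family of $\aleph_1$ subsets of $\N$ in the final model is contained in an intermediate model. If $x$ is the next generic point, then by Lemma~\ref{la:generic} no member of the family sends $\sum a^x_n$ to $\pm\infty$. Hence $\szi=\aleph_2$.
\end{proof}

In this model the inequality $\rri\leq\max\{\szi,\ger d\}$ is strict, as are the lower bounds for $\szi$ in Section~\ref{sec:long}. We have not been able to decide whether $\szi$ and $\rri$ can be separated in the opposite direction.

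\begin{que}\label{que}
Is $\szi<\rri$ consistent?
\end{que}

Since $\ger d\leq\rri\leq\max\{\szi,\ger d\}$, this inequality is equivalent to $\szi<\ger d$. By Corollary~\ref{cor:lower}, it implies both $\ger r<\ger d$ and $\nonM<\ger d$. This makes the Miller model the natural place to look.

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BL} J. E. Baumgartner and R. Laver, Iterated perfect-set forcing, \emph{Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{hdbk} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{rearr} A. Blass, J. Brendle, W. Brian, J. D. Hamkins, M. Hardy and P. B. Larson, The rearrangement number, \emph{Trans. Amer. Math. Soc.} 373 (2020), 41--69.

\bibitem{BBH} J. Brendle, W. Brian and J. D. Hamkins, The subseries number, \emph{Fund. Math.} 247 (2019), 49--85; arXiv:1801.06206.

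\bibitem{Brian} W. Brian, Three conditionally convergent series, arXiv:1809.02470.

\bibitem{BrianLarson} W. Brian and P. B. Larson, Choosing between incompatible ideals, arXiv:1908.10914.

\bibitem{Girao} A. Gir\~ao, F. Illingworth, E. Powierski, M. Savery, A. Scott, Y. Tamitegama and J. Tan, Induced subgraphs of induced subgraphs of large chromatic number, arXiv:2203.03612.

\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, de Gruyter, 1998.

\bibitem{Rod} V. de O. Rodrigues, Determining the rearrangement number, arXiv:2607.18726 (2026).

\bibitem{RS} A. Ros\l anowski and S. Shelah, Norms on possibilities I: forcing with trees and creatures, \emph{Mem. Amer. Math. Soc.} 141 (1999), no. 671.

\bibitem{Sobota} D. Sobota, On families of subsets of natural numbers deciding the norm convergence in $\ell_1$, \emph{Proc. Amer. Math. Soc.} 146 (2018), 1673--1680.

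\bibitem{Zap} J. Zapletal, Preserving P-points in definable forcing, \emph{Fund. Math.} 204 (2009), 145--154.

\bibitem{Zykov} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
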